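\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\LL}{\mathcal L}
\newcommand{\V}{\mathcal V}
\newcommand{\Sub}{\mathcal S}
\newcommand{\tE}{\tilde{\mathcal E}}
\newcommand{\tF}{\tilde{\mathcal F}}
\newcommand{\G}{\mathcal G_{\max}}
\newcommand{\e}{\boldsymbol\varepsilon}
\newcommand{\s}{\boldsymbol\sigma}
\newcommand{\bb}{\mathbf b}
\newcommand{\hd}{\hat\delta}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\title{Griffith's criterion for phase-field fracture\\ in three dimensions}
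\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\bf Abstract.}
Maggiorelli and Negri proved that, in plane elasticity, limits of time discrete phase-field evolutions obey Griffith's criterion in the steady state regime, whichever scheme is used at each step. We extend their theorem to three-dimensional bodies with edges, corners and mixed boundary conditions. The result covers the $AT_1$ and $AT_2$ energies, convex tension-compression splits and non-proportional loads, with no viscosity and no stronger gradient term. The main step is a uniform bound on the $H^1$-length of discrete evolutions. We deduce it from a Morrey estimate for the strain, which holds because a phase field at equilibrium can oscillate only on a bounded number of scales around each point. We also prove the strong form of the evolution law, under a condition on the initial datum alone, and a pointwise formula for the energy release. For schemes that do not increase the energy, the energy release is at least the toughness on a set of positive measure in every unsteady branch; an example shows that this fails for general schemes.

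\medskip\noindent{\bf AMS Subject Classification:} 49S05, 74A45, 35B65.

\section*{Introduction}

A brittle crack follows Griffith's criterion \cite{Gr} if its size $\ell$, the energy release $G$ and the toughness $G_c$ satisfy
\begin{equation}\label{KKT}
\dot\ell\ge0,\qquad G\le G_c,\qquad (G-G_c)\,\dot\ell=0 .
\end{equation}
These Karush-Kuhn-Tucker conditions describe steady state propagation. They say nothing about unsteady propagation, in which the crack advances by a finite amount under a fixed load.

In the {\it phase-field} approach \cite{BFM} the crack is replaced by a function $v$ with values in $[0,1]$, and the energy is $\F=\E+G_c\LL$, where $\E$ is the elastic energy and $\LL$ plays the role of $\ell$. At each loading step $s_k$ one computes an equilibrium $(u_k,v_k)$ with $v_k\le v_{k-1}$. Since $\F$ is not convex, different algorithms may return different equilibria. Maggiorelli and Negri \cite{MN} showed that for planar bodies every such sequence converges, after a reparametrization and up to subsequences, to an evolution which satisfies \eqref{KKT} in the steady state regime. There $G$ is the {\it maximal energy release} of Knees and Negri \cite{KN}. The preprint version of \cite{MN} treats $AT_2$, the volumetric-deviatoric split and proportional Dirichlet loading, and the journal version also allows the spectral split. All statements quoted below are those of the preprint.

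\medskip
Our aim is to prove this theorem {\it in three dimensions}. The obstacle is the length estimate
\begin{equation}\label{len}
\textstyle\sum_k\|v_k-v_{k-1}\|_{H^1}\le C ,
\end{equation}
on which the reparametrization rests. Comparing two consecutive steps gives, for $\xi=v_k-v_{k-1}$,
\[
\|\xi\|_{H^1}^2\le C|s_k-s_{k-1}|^2+C\int_\Omega\xi^2\big(1+|\nabla u_k|^2+|\nabla u_{k-1}|^2\big)\,dx .
\]
If the integral is bounded by a small multiple of $\|\xi\|_{H^1}^2$ plus $C\|\xi\|^2_{L^1}$, then \eqref{len} follows by monotonicity, an argument which goes back to Knees, Rossi and Zanini \cite{KRZ1}. H\"older's and Sobolev's inequalities give such a bound if $\nabla u_k$ is bounded in $L^p$ for some $p$ larger than the dimension. For measurable elastic coefficients, however, one only has some $p>2$ \cite{HMW}. Accordingly, the analyses in \cite{KN,AN,Al,MN} are planar; the restriction is pointed out in the introduction of \cite{Al}. In three dimensions, \cite{KRZ1,KRZ2} replace the Laplacian of $v$ by a fractional operator or by a $q$-Laplacian with $q>3$. Energetic solutions exist in any dimension \cite{Gi,TM}, but they require global minimizers. To our knowledge, \eqref{len} was not known in three dimensions for the standard energies.

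We do not try to improve the exponent $p$. We use instead that at equilibrium $v$ is a bounded function with $\Delta v\ge-C$. By the weak Harnack inequality, $v$ is then close to a constant on all the balls $B_{\theta^j}(x)$ except for a bounded number of indices $j$. The exceptional indices depend on $x$ and $v$, so this gives no modulus of continuity. But each of them costs only a fixed factor in Campanato's iteration, and we obtain a uniform {\it Morrey estimate} for $\nabla u$. This estimate degenerates at the corners of the body. We compensate by a singular weight in the $L^1$-norm, and the weight turns out to be integrable. The use of the weak Harnack inequality to find good scales is borrowed from the regularity theory of harmonic-map type systems, see Caffarelli \cite{Ca}. At corners we use one-sided translations, as in Savar\'e \cite{Sa} and Ebmeyer and Frehse \cite{EF}.

\medskip
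In the passage to the limit we follow the framework of \cite{MN}, where steady and unsteady regimes are separated by a Kuratowski limit. Strong convergence comes here from a Lewy-Stampacchia inequality. The same inequality gives the {\it system of PDEs} almost everywhere, without the continuity of $\dot v$ assumed in \cite{MN}. For strong solutions with a prescribed driving force, not coupled to elasticity, see Akagi and Sato \cite{AS}.

\tableofcontents

\section{Notation}\label{s.not}

Let $d\in\{2,3\}$ and let $\Omega\subset\R^d$ be a bounded, connected Lipschitz domain. We write $\Omega_r(x)=\Omega\cap B_r(x)$. The Dirichlet boundary $D\subset\partial\Omega$ is closed and non-empty, and
\begin{equation}\label{dens}
\mathcal H^{d-1}(D\cap B_r(x))\ge c_0r^{d-1}\qquad\text{for }x\in D,\ r\le1 .
\end{equation}
Let $\Phi$ be the closure in $H^1(\Omega;\R^d)$ of the fields vanishing near $D$. Under \eqref{dens} these are the fields with zero trace on $D$ \cite{BMMM}, and Korn's inequality $\|\phi\|_{H^1}\le C\|\e(\phi)\|_{L^2}$ holds in $\Phi$, where $\e(\phi)=\sym\nabla\phi$.

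For $d=2$ nothing else is required, and we set $\Sigma=\emptyset$. For $d=3$, a {\it chart} at $x\in\bar\Omega$ consists of a $C^2$-diffeomorphism $\Theta$ defined on a neighbourhood $U$ of $x$, with $\Theta(x)=0$, an open set $A\subset\R^3$ and a closed set $Z\subset\R^3$, such that
\begin{gather}
\Theta(\Omega\cap U)=(A\setminus Z)\cap\Theta(U),\qquad \Theta(D\cap U)=Z\cap\Theta(\bar\Omega\cap U),\notag\\
A+\tau e_3\subset A,\qquad Z+\tau e_3\subset Z\qquad\text{for every }\tau>0.\label{mono}
\end{gather}
The chart is {\it cylindrical} if \eqref{mono} holds for every $\tau\in\R$. It is {\it conical} if $A$ and $Z$ are invariant under dilations. We assume:
\begin{itemize}
\item[(G)] there is a finite set $\Sigma\subset\partial\Omega$ such that each point of $\Sigma$ has a conical chart and each point of $\bar\Omega\setminus\Sigma$ has a cylindrical chart.
\end{itemize}

\begin{example}
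Cylindrical charts exist at interior points, on smooth faces, and along smooth edges and smooth Dirichlet-Neumann interfaces, with any opening angle in $(0,2\pi)$. A conical chart exists at the vertex of any Lipschitz graph cone, convex or not, with a pure Neumann condition ($Z=\emptyset$) or a pure Dirichlet condition ($A=\R^3$). It also exists at a convex trihedral corner with any choice of conditions on the faces: take as $e_3$ a direction entering through the Neumann faces and leaving through the Dirichlet faces. So (G) holds for a smooth body clamped on a smooth patch, for a box clamped on any of its faces, and for a V-notched bar clamped at its ends.
\end{example}

Phase fields belong to $\V=\{v\in H^1(\Omega):0\le v\le1\}$, and their admissible variations to $\Xi=\{\xi\in H^1(\Omega)\cap L^\infty(\Omega):\xi\le0\}$. For a loading parameter $s\in[0,1]$, the energy is $\F(s,u,v)=\E(s,u,v)+G_c\LL(v)$, where
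\begin{gather*}
\E(s,u,v)=\int_\Omega W(\e(u),v)-\bb(s):\nabla u\,dx,\qquad W(\e,v)=\psi(v)W_+(\e)+W_-(\e),\\
\LL(v)=\int_\Omega\tfrac12|\nabla v|^2+\omega(v)\,dx,\qquad \omega(v)=\omega_1(1-v)+\tfrac12\omega_2(1-v)^2 .
\end{gather*}
Here $\omega_1,\omega_2\ge0$ and $\bar\omega:=\omega_1+\omega_2>0$, which includes $AT_1$ and $AT_2$. The function $\psi\in C^{1,1}([0,1])$ is non-decreasing, with $\psi(0)>0$ and $\psi'(0)=0$; we set $\psi(v)=\psi(0)$ for $v<0$. The densities $W_\pm\ge0$ are convex, vanish at $0$ and have Lipschitz gradients, and $W_++W_-$ is strongly convex. The volumetric-deviatoric split \cite{AMM} and the spectral split with positive Lam\'e constants \cite{MWH} are of this type. For $v,v'\le1$ the stress $\s=\partial_{\e}W$ satisfies $\s(0,v)=0$ and
\begin{equation}\label{sig}
\begin{gathered}
(\s(\e,v)-\s(\e',v)):(\e-\e')\ge c_0|\e-\e'|^2,\\
|\s(\e,v)-\s(\e',v')|\le C|\e-\e'|+C|v-v'||\e| .
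\end{gathered}
\end{equation}
The boundary datum $g:[0,1]\to W^{1,q}(\Omega;\R^d)$ and the field $\bb:[0,1]\to L^q(\Omega;\R^{d\times d})$, which represents the applied forces, are Lipschitz maps, for some $q>d$.

Let $u_{s,v}$ be the minimizer of $\E(s,\cdot,v)$ on $g(s)+\Phi$. It is bounded in $H^1$, uniformly in $s$ and $v$. The reduced energies are $\tE(s,v)=\E(s,u_{s,v},v)$ and $\tF=\tE+G_c\LL$. Their directional derivatives (see Lemma \ref{l.dep}) are
\begin{equation}\label{der}
\partial_v\tE(s,v)[\xi]=\int_\Omega\psi'(v)W_+(\e(u_{s,v}))\,\xi\,dx,\qquad
\partial_v\tF(s,v)[\xi]=\int_\Omega G_c\nabla v\cdot\nabla\xi+f(s,v)\,\xi\,dx,
\end{equation}
where $f(s,v)=\psi'(v)W_+(\e(u_{s,v}))+G_c\,\omega'(v)$. We use \eqref{der} for every $\xi\in H^1(\Omega)$ for which the integrals converge. We call $v\in\V$ an {\it equilibrium} at $s$ if $\partial_v\tF(s,v)[\xi]\ge0$ for all $\xi\in\Xi$. Positive constants $c_0$ and $C$ depend only on the data of this section, and may change from line to line.

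\section{Statement of the main results}

Let $v_0$ be an equilibrium at $s=0$. Let $0=s^n_0<\dots<s^n_n=1$ be partitions whose mesh tends to zero. A {\it discrete evolution} is any sequence $v^n_k\in\V$ such that $v^n_0=v_0$ and, for $k\ge1$,
\begin{equation}\label{disc}
v^n_k\le v^n_{k-1},\qquad v^n_k\text{ is an equilibrium at }s^n_k,\qquad \partial_v\tF(s^n_k,v^n_k)[v^n_k-v^n_{k-1}]=0 .
\end{equation}
The separate minimizers considered in \cite{MN} satisfy \eqref{disc}. In one statement we will also use the {\it descent condition}
\begin{equation}\label{desc}
\tF(s^n_k,v^n_k)\le\tF(s^n_k,v^n_{k-1}).
\end{equation}
Both alternate and global minimization produce sequences satisfying \eqref{disc} and \eqref{desc}, see \S\ref{s.alt}.

\begin{theorem}\label{t.len}
There is a constant $C$ such that $\sum_{k=1}^n\|v^n_k-v^n_{k-1}\|_{H^1}\le C$ for every $n$ and every discrete evolution.
\end{theorem}

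In \S\ref{s.contr} we define times $0=t^n_0<\dots<t^n_n=1$ by normalized arc length. Let $c^n$ and $v^n$ be the piecewise affine interpolants of $s^n_k$ and $v^n_k$ at these times, and let $u^n(t)=u_{c^n(t),v^n(t)}$.

\begin{proposition}\label{p.conv}
The maps $(c^n,u^n,v^n):[0,1]\to\R\times H^1(\Omega;\R^d)\times H^1(\Omega)$ are uniformly Lipschitz. Along a subsequence they converge uniformly to a limit $(c,u,v)$, and the sets $\{t^n_0,\dots,t^n_n\}$ converge in the sense of Kuratowski to a compact set $I_s$ of positive measure. For every $t$ we have $v(t)\in\V$ and $u(t)=u_{c(t),v(t)}$. On each connected component of $I_u=[0,1]\setminus I_s$ the control $c$ is constant, while $v$ is affine and non-constant.
\end{proposition}

The sets $I_s$ and $I_u$ are the steady state and the unsteady regime. The next three theorems hold for any such limit. Writing $\s(t)=\s(\e(u(t)),v(t))$, we define the power of the loads by
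\[
\mathcal P(t)=\int_\Omega\big(\s(t)-\bb(c(t))\big):\nabla\tfrac{d}{dt}g(c(t))-\tfrac{d}{dt}\bb(c(t)):\nabla u(t)\,dx .
\]

\begin{theorem}\label{t.evi}
For every $t\in I_s$ the phase field $v(t)$ is an equilibrium at $c(t)$, and
\[
\partial_v\tF(c(t),v(t))[\dot v(t)]=0\qquad\text{for a.e. }t\in I_s .
\]
For every $t\in[0,1]$,
\[
\tF(c(t),v(t))=\tF(0,v_0)+\int_0^t\mathcal P\,dt'+\int_{I_u\cap(0,t)}\partial_v\tF(c,v)[\dot v]\,dt' .
\]
\end{theorem}

We say that $z\in H^1(\Omega)$ has a {\it Neumann Laplacian in $L^1$} if there is $\Delta z\in L^1(\Omega)$ with $\int_\Omega\nabla z\cdot\nabla w=-\int_\Omega w\,\Delta z$ for all $w\in H^1\cap L^\infty$. This includes the condition $\partial z/\partial n=0$.

\begin{theorem}\label{t.pde}
If $v_0$ has a Neumann Laplacian in $L^1$, then so does $v(t)$ for every $t$. Moreover, a.e.\ in $\Omega$,
\[
\begin{cases}
-G_c\Delta v+G_c\,\omega'(v)+\psi'(v)W_+(\e(u))\le0&\text{for every }t\in I_s,\\[2pt]
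\big[-G_c\Delta v+G_c\,\omega'(v)+\psi'(v)W_+(\e(u))\big]\,\dot v=0&\text{for a.e. }t\in I_s .
\end{cases}
\]
\end{theorem}

As in \cite{KN,MN}, let $\ell(t)=\LL(v(t))$ and define the maximal energy release by
\[
\G(t)=\sup\big\{-\partial_v\tE(c(t),v(t))[\xi]:\ \xi\in\Xi,\ d\LL(v(t))[\xi]=1\big\},
\]
with $\sup\emptyset=0$. Our main result is the following.

\begin{theorem}\label{t.gri}
Let $d\in\{2,3\}$ and assume the hypotheses of \S\ref{s.not}. Then $\dot v\le0$ and $\dot\ell\ge0$ a.e.\ in $[0,1]$. In the steady state regime:
\begin{itemize}
\item[(i)] $\G\le G_c$ everywhere in $I_s$;
\item[(ii)] $(\G-G_c)\,\dot\ell=0$ and $\partial_v\tE(c,v)[\dot v]=-\dot\ell\,\G$ a.e.\ in $I_s$.
\end{itemize}
For every connected component $(a,b)$ of $I_u$:
\begin{itemize}
\item[(iii)] $\dot\ell>0$ in $(a,b)$, $\G(b)=G_c$, and
\[
\int_a^b(\G-G_c)\,\dot\ell\,dt\ge\tF(c(a),v(a))-\tF(c(b),v(b));
\]
\item[(iv)] if \eqref{desc} holds, then $\G\ge G_c$ on a subset of $(a,b)$ of positive measure.
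\end{itemize}
Finally, if $v_0$ has a Neumann Laplacian in $L^1$, then with the convention $0/0=0$
\begin{equation}\label{form}
\G(t)=\esssup_\Omega\ \frac{\psi'(v(t))\,W_+(\e(u(t)))}{\Delta v(t)-\omega'(v(t))}\qquad\text{for every }t\in I_s .
\end{equation}
\end{theorem}

\begin{remark}
For the planar model of \cite{MN}, the two monotonicity statements and (i), (ii) are in \cite[Theorem 2.10]{MN}. We have made two hypotheses explicit. Some regularity of $D$, here \eqref{dens}, is needed for the higher integrability used there, and $v_0$ has to be an equilibrium because $0\in I_s$. The same theorem asserts, without \eqref{desc}, that $\G\ge G_c$ on a subset of $I_u$ of positive measure. Example \ref{ex} shows that a condition of this kind cannot be omitted. Our proof does not cover arbitrary Lipschitz domains in $\R^3$; assumption (G) enters only through Lemma \ref{l.frozen}.
\end{remark}

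\section{Regularity of the displacement}

Since $\psi'(v)W_+\ge0$ and $|\omega'|\le\bar\omega$ on $[0,1]$, every equilibrium belongs to
\[
\Sub=\Big\{v\in\V:\ \int_\Omega\nabla v\cdot\nabla w\,dx\le\bar\omega\int_\Omega w\,dx\ \text{ for all }w\in H^1(\Omega),\ w\ge0\Big\}.
\]
This set is convex and closed in $H^1(\Omega)$, so it also contains interpolants and weak limits of equilibria. In this section we estimate $u_{s,v}$ uniformly for $v\in\Sub$. Set
\[
\delta(x)=\min\{1,\operatorname{dist}(x,\Sigma)\},\qquad \hd=\delta^{11/10},
\]
with $\delta\equiv1$ if $\Sigma=\emptyset$. Let $\Phi_r(x)$ be the space of the fields in $\Phi$ which vanish outside $B_r(x)$. We often omit the centre $x$.

\subsection{Local inequalities}

We use three classical facts about Lipschitz domains. There are $\lambda\ge2$ and $r_0\in(0,1]$ such that, for $x\in\bar\Omega$ and $r\le r_0$, we have $|\Omega_r|\ge c_0r^d$ and the following hold.
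\begin{itemize}
\item[(P)] For $z\in\Phi$ there is $k\in\R^d$ with $\|z-k\|_{L^2(\Omega_r)}\le Cr^{1-d/6}\|\nabla z\|_{L^{3/2}(\Omega_{\lambda r})}$. If $B_r$ meets $D$ one can take $k=0$, by \eqref{dens} and the trace inequality.
\item[(K)] For $z\in\Phi$ there is a constant matrix $R$ with $\|\nabla z-R\|_{L^2(\Omega_r)}\le C\|\e(z)\|_{L^2(\Omega_{\lambda r})}$.
\item[(H)] Let $z\in H^1(\Omega)$ be non-negative in $\Omega_{\lambda r}$, with $\int_\Omega\nabla z\cdot\nabla w\ge-\bar\omega\int_\Omega w$ for all non-negative $w\in H^1(\Omega)$. Then $r^{-d}\int_{\Omega_r}z\le C(\essinf_{\Omega_r}z+r^2)$.
\end{itemize}
The first two are the Sobolev-Poincar\'e and Korn inequalities \cite{KO}, applied on a set between $\Omega_r$ and $\Omega_{\lambda r}$ which is star-shaped with respect to a ball of radius comparable to $r$. The third is the weak Harnack inequality \cite[Theorem 8.18]{GT}, applied near $\partial\Omega$ after a bi-Lipschitz flattening and an even reflection.

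\begin{lemma}\label{l.meyers}
There is $p\in(2,q)$ with the following property. Let $x\in\bar\Omega$, $2r\le r_0$, $v\in\V$ and $Y\in L^q(\Omega;\R^{d\times d})$. If $z\in\Phi$ satisfies $\int_\Omega(\s(\e(z),v)-Y):\nabla\phi\,dx=0$ for all $\phi\in\Phi_{2r}$, then
\[
\|\nabla z\|_{L^p(\Omega_r)}\le Cr^{\frac dp-\frac d2}\|\nabla z\|_{L^2(\Omega_{2r})}+C\|Y\|_{L^p(\Omega_{2r})} .
\]
\end{lemma}

\begin{proof}
This is Meyers' estimate. Let $y\in\bar\Omega$ and $B_{2\rho}(y)\subset B_{2r}(x)$. Take a cut-off function $\zeta$ between $B_\rho(y)$ and $B_{2\rho}(y)$, and $k$ as in (P) for $B_{2\rho}(y)$, with $k=0$ if this ball meets $D$. Testing with $\zeta^2(z-k)$, and using \eqref{sig} and Korn's inequality for $\zeta(z-k)\in\Phi$, we get
\[
\int_{\Omega_\rho(y)}|\nabla z|^2\le C\int_{\Omega_{2\rho}(y)}\rho^{-2}|z-k|^2+|Y|^2 .
\]
By (P) this is a weak reverse H\"older inequality, with exponents $2$ and $3/2$, for $|\nabla z|$ extended by zero outside $\Omega$. Gehring's lemma \cite[Chapter V, Proposition 1.1]{Gq} and a covering argument give the claim.
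\end{proof}

The next lemma concerns a constant phase field. It is proved in Appendix \ref{app}.

\begin{lemma}\label{l.frozen}
There is $r_1\in(0,r_0]$ with the following property. Let $m\in[0,1]$ be a constant, and let $h\in\Phi$ minimize $\int_\Omega W(\e(\cdot),m)\,dx$ on $h+\Phi_r(x)$. Then
\begin{equation}\label{decay}
\int_{\Omega_\rho(x)}|\nabla h|^2\le C_\beta\Big(\frac\rho r\Big)^\beta\int_{\Omega_r(x)}|\nabla h|^2\qquad\text{for }0<\rho\le r
\end{equation}
in each of the following cases:
\begin{itemize}
\item[(a)] $x\in\bar\Omega\setminus\Sigma$, $r\le r_1\delta(x)$ and $\beta=d-1-2/p$;
\item[(b)] $x\in\Sigma$, $r\le r_1$ and $0<\beta<1$.
\end{itemize}
\end{lemma}

\subsection{A Morrey estimate}

Fix $\gamma$ with $0<\gamma<\min\{1-2/p,\ 2-2d/q\}$.

\begin{proposition}\label{p.morrey}
For all $s\in[0,1]$, $v\in\Sub$, $x\in\bar\Omega\setminus\Sigma$ and $\rho\le r_1\delta(x)$,
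\[
\int_{\Omega_\rho(x)}|\nabla u_{s,v}|^2\le C\rho^{d-2}\Big(\frac{\rho}{\hd(x)}\Big)^\gamma .
\]
\end{proposition}

\begin{proof}
The field $z=u_{s,v}-g(s)\in\Phi$ solves the equation of Lemma \ref{l.meyers} for all $\phi\in\Phi$, with
\[
Y=\bb(s)+\s(\e(z),v)-\s(\e(u_{s,v}),v),\qquad \|Y\|_{L^q}\le C .
\]
Since $\int_{\Omega_\rho}|\nabla g(s)|^2\le C\rho^{d-2d/q}\le C\rho^{d-2+\gamma}$, it is enough to estimate $E(\rho)=\int_{\Omega_\rho(x)}|\nabla z|^2$. In steps I--III we allow any $x\in\bar\Omega$. We set $R=r_1\delta(x)$ if $x\notin\Sigma$ and $R=r_1$ if $x\in\Sigma$, and we take $\beta$ as in Lemma \ref{l.frozen}.

{\bf I.} We first show that the oscillations of $v$ are summable over scales. For $r\le R$ let
\[
m(r)=\esssup_{\Omega_r}v,\qquad o(r)=r^{-d}\int_{\Omega_r}|v-m(\lambda r)| .
\]
By (H) applied to $m(\lambda r)-v$ we have $o(r)\le C(m(\lambda r)-m(r)+r^2)$. The function $m$ is non-decreasing with values in $[0,1]$. If $\theta\le1/\lambda$, the intervals $(\theta^jr,\lambda\theta^jr)$ are disjoint. Hence
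\begin{equation}\label{sum}
\sum_{j\ge0}o(\theta^jr)\le C .
\end{equation}

{\bf II.} Let $2r\le R$ and $m=m(\lambda r)$. Let $h$ minimize $\int_\Omega W(\e(\cdot),m)$ on $z+\Phi_r$. Testing the equations for $z$ and $h$ with $z-h$, by \eqref{sig} and Korn's inequality we find
\[
\int_{\Omega_r}|\nabla(z-h)|^2\le C\int_{\Omega_r}|v-m|^2|\nabla z|^2+|Y|^2 .
\]
As $|v-m|\le1$, H\"older's inequality and Lemma \ref{l.meyers} give
\[
\int_{\Omega_r}|v-m|^2|\nabla z|^2\le\big(r^do(r)\big)^{1-\frac2p}\|\nabla z\|^2_{L^p(\Omega_r)}\le C\,o(r)^{1-\frac2p}E(2r)+Cr^{d-\frac{2d}q}.
\]
We write $z=h+(z-h)$ and apply \eqref{decay} to $h$. This yields
\begin{equation}\label{iter}
E(\rho)\le C_\beta\Big[\Big(\frac\rho r\Big)^\beta+o(r)^{1-\frac2p}\Big]E(2r)+C_\beta\, r^{d-\frac{2d}q}\qquad\text{for }\rho\le r .
\end{equation}

{\bf III.} Fix $0<\alpha<\min\{\beta,d-2d/q\}$. Put $\rho_j=\theta^jR$ and $a_j=\rho_j^{-\alpha}E(\rho_j)$. By \eqref{iter},
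\[
a_{j+1}\le C_1\theta^{-\alpha}\big[\theta^\beta+o(\rho_j/2)^{1-\frac2p}\big]a_j+C_1\theta^{-\alpha},
\]
with $C_1$ independent of $\theta$. Choose $\theta\le1/\lambda$ with $C_1\theta^{\beta-\alpha}\le\frac14$. Call $j$ {\it bad} if $C_1\theta^{-\alpha}o(\rho_j/2)^{1-2/p}>\frac14$. By \eqref{sum} there are at most $N$ bad indices, with $N$ independent of $x$, $s$ and $v$. If $j$ is not bad, then $a_{j+1}\le\frac12a_j+C_1\theta^{-\alpha}$. If $j$ is bad, we use the trivial bound $a_{j+1}\le\theta^{-\alpha}a_j$. Thus $\max\{a_j,2C_1\theta^{-\alpha}\}$ increases at most $N$ times, each time by a factor at most $\theta^{-\alpha}$. It follows that
\begin{equation}\label{camp}
E(\rho)\le C_{\alpha,\beta}\,\rho^\alpha\big(R^{-\alpha}E(R)+1\big)\qquad\text{for }\rho\le R .
\end{equation}

{\bf IV.} At a point $x_*\in\Sigma$ we use \eqref{camp} with $\alpha=1-\gamma/10$ and $\beta=1-\gamma/20$. Together with the $H^1$ bound, this gives $\int_{\Omega_\rho(x_*)}|\nabla z|^2\le C\rho^{1-\gamma/10}$ for all $\rho>0$. Now let $x\notin\Sigma$. If $\delta(x)<1$, then $d=3$ and $\Omega_R(x)\subset\Omega_{2\delta(x)}(x_*)$ for some $x_*\in\Sigma$. So in every case $E(R)\le C\delta(x)^{d-2-\gamma/10}$. For $\alpha=d-2+\gamma$ this means $R^{-\alpha}E(R)\le C\hd(x)^{-\gamma}$, and \eqref{camp} concludes the proof.
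\end{proof}

\subsection{A weighted interpolation inequality}

For $w\in H^1(\Omega)$ define
\begin{gather*}
\|w\|_X^2=\int_\Omega|\nabla w|^2+\hd^{-2}w^2\,dx,\qquad \|w\|_*=\int_\Omega\hd^{-5/2}|w|\,dx,\\
[w]^2=\int_\Omega\hd^{-2}w^2\,dx+\sup_{s\in[0,1],\,v\in\Sub}\int_\Omega w^2|\nabla u_{s,v}|^2\,dx .
\end{gather*}
Since $\Sigma$ is a finite subset of $\R^3$, or is empty,
\begin{equation}\label{weight}
\hd^{-5/2}=\delta^{-11/4}\in L^1(\Omega).
\end{equation}
The Hilbert space $X=\{w:\|w\|_X<\infty\}$ embeds in $H^1(\Omega)$ and contains $H^1\cap L^\infty$. The truncations of any $w\in X$ converge to $w$ in $X$. If $\Sigma=\emptyset$, then $X=H^1(\Omega)$ and $\|\cdot\|_*$ is the $L^1$-norm.

\begin{proposition}\label{p.int}
For $w\in X$ we have $[w]\le C\|w\|_X$. For every $\eta>0$ there is $C_\eta$ such that
\begin{equation}\label{int}
[w]\le\eta\|w\|_X+C_\eta\|w\|_*\qquad\text{for all }w\in X .
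\end{equation}
\end{proposition}

\begin{proof}
Let $V=|\nabla u_{s,v}|^2$ with $v\in\Sub$, and let $\kappa>0$ be small. By Vitali's lemma we cover $\Omega$ with balls $B_{\rho_i}(x_i)$, where $x_i\in\Omega$ and $\rho_i=\kappa\hd(x_i)$, such that the balls $B_{\rho_i/5}(x_i)$ are disjoint. Since $\hd$ is Lipschitz, $\frac12\le\hd/\hd(x_i)\le2$ on $B_{2\rho_i}(x_i)$. Hence the balls $B_{2\rho_i}(x_i)$ have bounded overlap, uniformly in $\kappa$.

Let $\phi\in H^1(\Omega)$ vanish outside $B_{2\rho_i}(x_i)$. Integration along the rays of an interior cone gives $|\phi(x)|\le C\int_\Omega|\nabla\phi(y)||x-y|^{1-d}dy$. By the Cauchy-Schwarz inequality, for a.e.\ $x\in\Omega_{2\rho_i}(x_i)$,
\[
\phi(x)^2\le C\rho_i^{\gamma/2}\int_\Omega|\nabla\phi(y)|^2\,|x-y|^{2-d-\gamma/2}\,dy .
\]
For $y\in\Omega_{2\rho_i}(x_i)$, Proposition \ref{p.morrey} and a sum over dyadic annuli give
\[
\int_{\Omega_{4\rho_i}(y)}V(x)\,|x-y|^{2-d-\gamma/2}\,dx\le C\rho_i^{\gamma/2}\,\hd(x_i)^{-\gamma}.
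\]
Therefore $\int_\Omega\phi^2V\le C\kappa^\gamma\int_\Omega|\nabla\phi|^2$. We apply this to $\phi=\zeta_iw$, with $\zeta_i$ a cut-off function between $B_{\rho_i}(x_i)$ and $B_{2\rho_i}(x_i)$, and sum over $i$:
\[
\int_\Omega w^2V\le C\kappa^\gamma\int_\Omega|\nabla w|^2+C\kappa^{\gamma-2}\int_\Omega\hd^{-2}w^2 .
\]
This proves the first claim. By H\"older's and Sobolev's inequalities,
\[
\int_\Omega\hd^{-2}w^2=\int_\Omega|w|^{6/5}\big(\hd^{-5/2}|w|\big)^{4/5}\le\|w\|_{L^6}^{6/5}\|w\|_*^{4/5}\le C\|w\|_X^{6/5}\|w\|_*^{4/5}.
\]
Choosing $\kappa$ small and then using Young's inequality, we obtain \eqref{int}.
\end{proof}

\section{Energy variations and continuous dependence}

\begin{lemma}\label{l.dep}
For $i=1,2$ let $s_i\in[0,1]$, let $v_i\le1$ be measurable, and let $u_i=u_{s_i,v_i}$. Then
\begin{equation}\label{dep}
\|u_1-u_2\|_{H^1}\le C\big(|s_1-s_2|+\|(v_1-v_2)\nabla u_1\|_{L^2}\big).
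\end{equation}
For $v\in\V$ and $\xi\in\Xi$, the one-sided derivatives of $\tE$ and $\tF$ in the direction $\xi$ are given by \eqref{der}.
\end{lemma}

\begin{proof}
For \eqref{dep}, test the two Euler-Lagrange equations with $u_1-u_2-g(s_1)+g(s_2)\in\Phi$, subtract, and use \eqref{sig} and Korn's inequality. Next let $u_\tau=u_{s,v+\tau\xi}$. By minimality,
\[
\E(s,u_\tau,v+\tau\xi)-\E(s,u_\tau,v)\le\tE(s,v+\tau\xi)-\tE(s,v)\le\E(s,u_0,v+\tau\xi)-\E(s,u_0,v).
\]
By \eqref{dep}, $u_\tau\to u_0$ in $H^1$ as $\tau\to0^+$. Dividing by $\tau$ and passing to the limit gives \eqref{der}.
\end{proof}

\begin{lemma}\label{l.lip}
For $s_i\in[0,1]$, $v_i\in\Sub$ and $\xi\in X$ we have $\int_\Omega|f(s_1,v_1)\,\xi|\,dx\le C[\xi]$ and
\begin{align}
\|u_1-u_2\|_{H^1}&\le C\big(|s_1-s_2|+[v_1-v_2]\big),\label{lipu}\\
\int_\Omega|f(s_1,v_1)-f(s_2,v_2)|\,|\xi|\,dx&\le C\big(|s_1-s_2|+[v_1-v_2]\big)\,[\xi].\label{lipf}
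\end{align}
In particular $\partial_v\tF:[0,1]\times\Sub\to X^*$ is bounded and Lipschitz, when $\Sub$ carries the distance of $X$.
\end{lemma}

\begin{proof}
The first bound follows from $|f(s_1,v_1)|\le C(1+|\nabla u_1|^2)$ and the Cauchy-Schwarz inequality. Estimate \eqref{lipu} follows from \eqref{dep}. Finally,
\[
|f(s_1,v_1)-f(s_2,v_2)|\le C|v_1-v_2|(1+|\nabla u_1|^2)+C(|\nabla u_1|+|\nabla u_2|)\,|\nabla(u_1-u_2)| ,
\]
so \eqref{lipf} follows from the Cauchy-Schwarz inequality and \eqref{lipu}.
\end{proof}

By truncation, at an equilibrium we thus have $\partial_v\tF(s,v)[\xi]\ge0$ for all $\xi\in X$ with $\xi\le0$.

\section{Convergence of time discrete evolutions}

\subsection{Finite length and control in time}\label{s.contr}

\begin{proof}[Proof of Theorem \ref{t.len}]
We omit the index $n$ and write $\xi_k=v_k-v_{k-1}\le0$, $\tau_k=s_k-s_{k-1}$ and $f_k=f(s_k,v_k)$. By \eqref{disc} and the equilibrium of $v_{k-1}$,
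\[
\partial_v\tF(s_k,v_k)[\xi_k]=0\le\partial_v\tF(s_{k-1},v_{k-1})[\xi_k].
\]
Together with \eqref{lipf} this gives
\[
G_c\int_\Omega|\nabla\xi_k|^2\le\int_\Omega(f_{k-1}-f_k)\,\xi_k\le C\big(\tau_k+[\xi_k]\big)[\xi_k].
\]
Hence $\|\xi_k\|_X\le C(\tau_k+[\xi_k])$, and \eqref{int} with $\eta$ small yields $\|\xi_k\|_X\le C(\tau_k+\|\xi_k\|_*)$. All the $\xi_k$ have the same sign, so by \eqref{weight}
\begin{equation}\label{lenX}
\sum_{k=1}^n\|\xi_k\|_X\le C\big(1+\|v_n-v_0\|_*\big)\le C\Big(1+\int_\Omega\delta^{-11/4}\,dx\Big)<\infty .
\end{equation}
The theorem follows, since $X$ embeds in $H^1(\Omega)$.
\end{proof}

Let $T_n=1+\sum_k\|\xi_k\|_X$, which is bounded by \eqref{lenX}. We define
\begin{equation}\label{times}
t^n_0=0,\qquad t^n_k=t^n_{k-1}+\big(\tau_k+\|\xi_k\|_X\big)/T_n .
\end{equation}
Then $\dot c^n+\|\dot v^n\|_X=T_n$ a.e., and $v^n(t)\in\Sub$ by convexity. By \eqref{lipu} and Proposition \ref{p.int}, the maps $u^n$ are uniformly Lipschitz in $H^1$.

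\subsection{Compactness}

Write $\Lambda(v)[w]=-G_c\int_\Omega\nabla v\cdot\nabla w\,dx$. The functional $\nu_0=-\partial_v\tF(0,v_0)\in X^*$ is non-negative on non-negative functions. The next lemma is a Lewy-Stampacchia inequality, iterated along the scheme.

\begin{lemma}\label{l.LS}
For all $t\in[0,1]$ and $w\in H^1\cap L^\infty$,
\[
\big|\Lambda(v^n(t))[w]\big|\le\mathcal R^n[\,|w|\,],\qquad\text{where }\ \mathcal R^n[w]:=\nu_0[w]+\int_\Omega w\max_{0\le k\le n}|f(s^n_k,v^n_k)|\,dx .
\]
\end{lemma}

\begin{proof}
By linearity it suffices to consider $w\ge0$ and $t=t^n_k$. By \eqref{disc}, the functional $\nu_k[w]=\Lambda(v_k)[w]-\int_\Omega f_kw$ is non-negative on non-negative functions. This gives $\Lambda(v_k)[w]\ge-\mathcal R^n[w]$.

We prove $\Lambda(v_k)[w]\le\mathcal R^n[w]$ by induction, the case $k=0$ being clear. Let $y=v_{k-1}-v_k\ge0$ and $w_j=(w-jy)^+$ for $j\ge1$. Since $0\le w-w_j\le jy$ and $\nu_k[y]=0$, we have $\nu_k[w-w_j]=0$. Therefore
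\[
\Lambda(v_k)[w-w_j]=\int_\Omega f_k\,(w-w_j)\le\mathcal R^n[w-w_j].
\]
On $\{w>jy\}$ we have $\nabla y\cdot\nabla w_j=\nabla y\cdot\nabla w-j|\nabla y|^2\le|\nabla w|^2/(4j)$, and $\nabla w_j=0$ a.e.\ elsewhere. By the induction hypothesis,
\[
\Lambda(v_k)[w_j]=\Lambda(v_{k-1})[w_j]+G_c\int_\Omega\nabla y\cdot\nabla w_j\le\mathcal R^n[w_j]+\frac{G_c}{4j}\int_\Omega|\nabla w|^2 .
\]
Add the two inequalities and let $j\to\infty$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p.conv}]
We will show that $v^n\to v$ uniformly with values in $X$.

{\bf I.} Along a subsequence, $c^n\to c$ uniformly, $v^n\overset*\rightharpoonup v$ in $W^{1,\infty}(0,1;X)$, and the sets of nodes converge to a compact set $I_s\supset\{0,1\}$. (For non-empty compact subsets of $[0,1]$, Kuratowski and Hausdorff convergence coincide.) Fix $t$ and let $z_n=v^n(t)-v(t)$. Then $z_n\rightharpoonup0$ in $X$, so $v(t)\in\Sub$, $|z_n|\le1$ and $z_n\to0$ in measure. By \eqref{weight} we have $\|z_n\|_*\to0$, and \eqref{int} gives $[z_n]\to0$. By \eqref{lipu}, $u^n(t)\to u(t):=u_{c(t),v(t)}$ in $H^1$. The convergence is uniform in $t$ by the Lipschitz bound.

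{\bf II.} Identify $H^1(0,1;L^2(\Omega))$ with $L^2(\Omega;H^1(0,1))$ and set
\[
H^n(x)=\max_t|\nabla u^n(t,x)|,\qquad H(x)=\max_t|\nabla u(t,x)| .
\]
Since $u^n(0)=u(0)$,
\[
\int_\Omega|H^n-H|^2\le\int_\Omega\max_t|\nabla(u^n-u)|^2\le2\int_0^1\|\nabla(u^n-u)\|_{L^2}\|\nabla(\dot u^n-\dot u)\|_{L^2}\,dt\to0 .
\]
By Lemma \ref{l.LS},
\begin{equation}\label{LS}
\big|\Lambda(v^n(t))[w]\big|\le\nu_0[\,|w|\,]+C\int_\Omega\big(1+(H^n)^2\big)|w|\,dx .
\end{equation}
Take $w=z_n$. The first term on the right tends to zero because $|z_n|\rightharpoonup0$ in $X$. The second tends to zero because $(H^n)^2$ converges in $L^1$, while $z_n$ is bounded and tends to zero in measure. Also $\Lambda(v(t))[z_n]\to0$, so $\nabla z_n\to0$ in $L^2$. As $[z_n]\to0$, we get $z_n\to0$ in $X$. Again the convergence is uniform in $t$.

{\bf III.} Let $(a,b)$ be a component of $I_u$. For large $n$, a given compact subset of $(a,b)$ contains no node, while $a$ and $b$ are limits of nodes. So there are indices $k=k(n)$ such that
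\begin{equation}\label{ab}
t^n_{k-1}\to a,\qquad t^n_k\to b,\qquad v^n_{k-1}\to v(a)\ \text{ and }\ v^n_k\to v(b)\ \text{ in }X .
\end{equation}
Hence $v$ is affine on $[a,b]$, and $c(b)-c(a)=\lim(s^n_k-s^n_{k-1})=0$. From \eqref{times} and $T_n\ge1$ we get $\|v(b)-v(a)\|_X\ge b-a>0$. Finally, $c$ is non-decreasing and $1=\int_{I_s}\dot c\,dt$, so $I_s$ has positive measure.
\end{proof}

\subsection{Equilibrium and complementarity}

Since $\dot v^n\le0$, we have $\dot v\le0$ a.e. For $t\in[0,1]$ let $\bar t=\min(I_s\cap[t,1])$.

\begin{lemma}\label{l.comp}
For every $t\in I_s$ the phase field $v(t)$ is an equilibrium at $c(t)$. Moreover,
\[
\partial_v\tF(c(\bar t),v(\bar t))[\dot v(t)]=0\qquad\text{for a.e. }t\in[0,1].
\]
\end{lemma}

\begin{proof}
Every $t\in I_s$ is a limit of nodes. So the first claim follows from \eqref{disc}, the uniform convergence in $X$ and Lemma \ref{l.lip}.

Let $\bar t^n$ be the first node in $[t,1]$. If $t\in I_u$, then $\bar t^n\to\bar t$ by \eqref{ab}. If $t\in I_s$ is a limit of points of $I_s$ lying strictly to its right, then $\bar t^n\to t=\bar t$. This covers all but countably many $t$. By \eqref{disc},
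\[
\int_0^1\partial_v\tF\big(c^n(\bar t^n),v^n(\bar t^n)\big)[\dot v^n(t)]\,dt=0 .
\]
By Lemma \ref{l.lip} and dominated convergence, the first factor converges strongly in $L^2(0,1;X^*)$. Since $\dot v^n\rightharpoonup\dot v$ in $L^2(0,1;X)$, we obtain $\int_0^1\partial_v\tF(c(\bar t),v(\bar t))[\dot v(t)]\,dt=0$. The integrand is non-negative by the first claim, so it vanishes a.e.
\end{proof}

\subsection{Power identity}

\begin{proof}[Proof of Theorem \ref{t.evi}]
The first two claims are contained in Lemma \ref{l.comp}. Let $(u,v)$ and $(u',v')$ be the states at times $t$ and $t'$, with strains $\e$ and $\e'$. Expanding first in $v$ and then in $\e$, we find
\[
\int_\Omega W(\e',v')-W(\e,v)=\int_\Omega\psi'(v)W_+(\e)(v'-v)+\s(\e,v):(\e'-\e)+O\big([v'-v]^2+\|u'-u\|^2_{H^1}\big).
\]
The integral on the right is $O(|t'-t|)$ and the remainder is $O(|t'-t|^2)$. The other terms of $\F$ are at most quadratic in the Lipschitz maps $\bb\circ c$, $u$ and $v$. So $t\mapsto\tF(c(t),v(t))$ is Lipschitz, and the chain rule holds a.e. Since $\dot u-\frac d{dt}g(c)\in\Phi$, the Euler-Lagrange equation for $u$ gives
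\[
\tfrac d{dt}\tF(c,v)=\mathcal P+\partial_v\tF(c,v)[\dot v].
\]
The last term vanishes a.e.\ in $I_s$, and the identity follows by integration.
\end{proof}

\section{Griffith's criterion}

The passage from Theorem \ref{t.evi} to (i) and (ii) follows \cite{KN,MN}. Formula \eqref{form} is proved in \S\ref{s.pde}.

\begin{proof}[Proof of Theorem \ref{t.gri}]
By homogeneity and truncation, at every time
\begin{equation}\label{Gxi}
-\partial_v\tE(c,v)[\xi]\le\G\ d\LL(v)[\xi]\qquad\text{if }\xi\in X,\ \xi\le0,\ d\LL(v)[\xi]>0 .
\end{equation}
Note that $\G$ is lower semicontinuous in time, hence measurable.

{\bf I.} For $t\in I_s$, equilibrium reads
\begin{equation}\label{eq}
0\le-\partial_v\tE(c,v)[\xi]\le G_c\,d\LL(v)[\xi]\qquad\text{for all }\xi\in X,\ \xi\le0 .
\end{equation}
This gives (i) and, with $\xi=\dot v$, the inequality $\dot\ell\ge0$ a.e.\ in $I_s$. By Theorem \ref{t.evi}, $-\partial_v\tE(c,v)[\dot v]=G_c\dot\ell$ a.e.\ in $I_s$. Where $\dot\ell=0$ both identities in (ii) follow at once. Where $\dot\ell>0$, inequality \eqref{Gxi} and (i) give $\G=G_c$, and they follow again.

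{\bf II.} On a component $(a,b)$ of $I_u$, the velocity $\xi=\dot v\le0$ is constant in time and non-zero. We have
\[
\dot\ell(t)=d\LL(v(t))[\xi]=d\LL(v(a))[\xi]+(t-a)\int_\Omega|\nabla\xi|^2+\omega_2\,\xi^2\,dx .
\]
The first term is non-negative by \eqref{eq}. If the integral vanishes, then $\omega_2=0$ and $\xi$ is a negative constant, so the first term equals $-\omega_1\int_\Omega\xi>0$. Hence $d\LL(v(t))[\xi]>0$ for $a<t\le b$. Lemma \ref{l.comp} gives $\partial_v\tF(c(b),v(b))[\xi]=0$, so $\G(b)=G_c$ by \eqref{Gxi} and (i). In $(a,b)$ we have $\mathcal P=0$, and by \eqref{Gxi}
\[
-\tfrac d{dt}\tF(c,v)=-\partial_v\tE(c,v)[\xi]-G_c\dot\ell\le(\G-G_c)\,\dot\ell .
\]
Integration completes the proof of (iii). If \eqref{desc} holds, then \eqref{ab} gives $\tF(c(b),v(b))\le\tF(c(a),v(a))$. So the integral in (iii) is non-negative, and (iv) follows because $\dot\ell>0$.
\end{proof}

\begin{example}\label{ex}
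Without \eqref{desc}, statement (iv) fails even for separate minimizers in the planar model of \cite{MN}. Let $\Omega=(0,N\pi)\times(0,1)$, with $N$ a large integer, and let $D$ be the union of the two short sides. Take $G_c=1$, $\omega=\frac12(1-v)^2$ and $\psi=v^2+\eta$ with $0<\eta<1/12$. Take the volumetric-deviatoric split with both moduli equal to $1$, so that $W=\psi(v)|\e|^2$ when $\operatorname{tr}\e\ge0$. Let $\bb=0$ and $g=(Ux_1/(N\pi),0)$, with $U>0$ independent of $s$. For $\theta\in[0,1]$ set
\[
z_\theta=\tfrac12+\alpha\chi_\theta\,(1+\cos x_1),\qquad \chi_\theta=1-\theta\ \text{ if }x_1<\pi,\qquad \chi_\theta=1\ \text{ if }x_1>\pi ,
\]
with $\alpha>0$ small. Then $z_\theta\in C^{1,1}$ satisfies the Neumann condition, and $z_\theta''+z_\theta-\frac12=\alpha\chi_\theta$.

The corresponding displacement is $(u_1(x_1),0)$, where $\psi(z_\theta)u_1'=\varsigma_\theta:=U/\int_0^{N\pi}\psi(z_\theta)^{-1}dx_1$. Thus $\psi'(z_\theta)W_+=\varsigma_\theta^2P(z_\theta)$ with $P(z)=2z/\psi(z)^2$. Choose $U$ so that $\varsigma_1^2P(\frac12)=\frac12$. Then $|\varsigma_\theta^2-\varsigma_1^2|\le C\alpha(1-\theta)/N$, with $C$ depending only on $\eta$. The function $Q(z)=1-z-\varsigma_1^2P(z)$ satisfies
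\[
Q(\tfrac12)=0,\qquad Q'(\tfrac12)=\tfrac4{1+4\eta}-2>1 .
\]
Fix $\alpha$ so small that $Q(z)\ge z-\frac12$ on $[\frac12,\frac12+2\alpha]$. For $N$ large,
\[
r_\theta:=z_\theta''+1-z_\theta-\varsigma_\theta^2P(z_\theta)\ge\alpha\chi_\theta-C\alpha(1-\theta)/N\ge\tfrac12\alpha(1-\theta).
\]
Since $\partial_v\tF(s,z_\theta)[\xi]=-\int_\Omega r_\theta\xi$, every $z_\theta$ is an equilibrium. Moreover $r_1=0$ for $x_1<\pi$, and $z_1=z_0$ for $x_1>\pi$. Hence the choice $v^n_k=z_0$ for $k\le n/2$ and $v^n_k=z_1$ for $k>n/2$ satisfies \eqref{disc}. By convexity of $\F(s,u,\cdot)$ these states are separate minimizers. With our parametrization, or with that of \cite{MN}, the set $I_u$ is one interval, along which $v$ runs through $z_\theta$ for $0<\theta<1$. At all these times
\[
\G\le\esssup_\Omega\frac{\varsigma_\theta^2P(z_\theta)}{\varsigma_\theta^2P(z_\theta)+r_\theta}<1=G_c .
\]
\end{example}

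\section{System of PDEs}\label{s.pde}

\begin{proof}[Proof of Theorem \ref{t.pde}]
By assumption, $\nu_0$ is represented on $H^1\cap L^\infty$ by an integrable function. Passing to the limit in \eqref{LS}, we find $h\in L^1(\Omega)$ such that $|\Lambda(v(t))[w]|\le\int_\Omega h|w|$ for all $t$ and all $w\in H^1\cap L^\infty$. By the Hahn-Banach theorem in $L^1(\Omega,h\,dx)$, the function $v(t)$ has a Neumann Laplacian, with $G_c|\Delta v(t)|\le h$.

Let $t\in I_s$ and $r=G_c\Delta v(t)-f(c(t),v(t))$. Then $\int_\Omega rw=-\partial_v\tF(c,v)[w]$ for all $w\in H^1\cap L^\infty$, so $r\ge0$ by equilibrium. For a.e.\ $t\in I_s$, taking $w=\min\{-\dot v,1\}$ and using $w+\dot v\le0$, we get
\[
0\le\int_\Omega rw\,dx\le\partial_v\tF(c,v)[\dot v]=0 .
\]
Hence $r\dot v=0$ a.e.\ in $\Omega$.
\end{proof}

\begin{proof}[Proof of \eqref{form}]
Let $t\in I_s$, $y=\psi'(v)W_+(\e(u))$ and $m=\Delta v-\omega'(v)$. Then $0\le y\le G_cm$ and $d\LL(v)[-w]=\int_\Omega mw$. So $\G(t)$ is the least $G\ge0$ such that $\int_\Omega yw\le G\int_\Omega mw$ for all non-negative $w\in H^1\cap L^\infty$. This condition is equivalent to $y\le Gm$ a.e.\ in $\Omega$.
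\end{proof}

\section{Alternate minimization}\label{s.alt}

We check that the usual schemes provide discrete evolutions also for $d=3$. Fix $s=s^n_k$, omit it from the notation, and let $\mathcal K=\{v\in\V:v\le v^n_{k-1}\}$.

Suppose that $v$ minimizes $\F(u_v,\cdot)$ on $\mathcal K$, so that $(u_v,v)$ is a separate minimizer. Replacing a competitor by its positive part does not increase the energy. Hence $v$ is minimal among all bounded $H^1$ functions below $v^n_{k-1}$. The variations $\xi\in\Xi$ and $\pm(v-v^n_{k-1})$ then give \eqref{disc}. By \eqref{dep} and dominated convergence, $v\mapsto u_v$ is continuous from $\V$, with a.e.\ convergence, to $H^1$. In particular $\tF$ has a global minimizer on $\mathcal K$, and it satisfies \eqref{disc} and \eqref{desc}.

\begin{proposition}
Let $z_0=v^n_{k-1}$ and let $z_{i+1}$ minimize $\F(u_{z_i},\cdot)$ on $\mathcal K$. Then $(z_i)$ is bounded in $H^1(\Omega)$, and each of its weak limit points satisfies \eqref{disc} and \eqref{desc}.
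\end{proposition}

\begin{proof}
We have $\tF(z_{i+1})\le\F(u_{z_i},z_{i+1})\le\tF(z_i)$. As $\tE$ is bounded below, $(z_i)$ is bounded and these energies decrease to a common limit $F_\infty\le\tF(z_0)$. Let $z_{i_j}\to v$ weakly in $H^1$ and a.e., so that $u_{z_{i_j}}\to u_v$ in $H^1$. For every $z\in\mathcal K$, by lower semicontinuity and minimality,
\[
\F(u_v,v)\le F_\infty=\lim_j\F(u_{z_{i_j}},z_{i_j+1})\le\lim_j\F(u_{z_{i_j}},z)=\F(u_v,z).
\]
Thus $(u_v,v)$ is a separate minimizer, and $\tF(v)\le\tF(z_0)$.
\end{proof}

\appendix
\section{Energy decay for a constant phase field}\label{app}

\begin{proof}[Proof of Lemma \ref{l.frozen}]
It suffices to prove \eqref{decay} when $\rho/r$ is smaller than a fixed constant. For $d=2$, H\"older's inequality and Lemma \ref{l.meyers} with $Y=0$ give \eqref{decay} with the exponent $2(1-2/p)\ge\beta$. From now on $d=3$.

{\bf I.} {\it Uniform charts.} We claim that there is $L$ such that each $x\in\bar\Omega\setminus\Sigma$ has a cylindrical chart which is defined on $B_{\delta(x)/L}(x)$, is $L$-bi-Lipschitz, and satisfies $|\nabla^2\Theta|\le L/\delta(x)$. After a translation, a cylindrical chart at one point is a cylindrical chart at all nearby points of $\bar\Omega$. So the claim holds on compact subsets of $\bar\Omega\setminus\Sigma$.

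Let $\Theta_0$ be a conical chart at a point of $\Sigma$, fix $r_*>0$ small, and let $x\in\bar\Omega$ satisfy $|\Theta_0(x)|=\tau r_*$ with $0<\tau\le1$. The map $S=\Theta_0^{-1}(\Theta_0(\cdot)/\tau)$ locally preserves $\Omega$ and $D$. It sends $x$ into the compact set $\bar\Omega\cap\{|\Theta_0|=r_*\}$, which does not meet $\Sigma$. If $\Theta_1$ is the chart at $S(x)$, then $\tau\,\Theta_1\circ S$ is a cylindrical chart at $x$. It satisfies the required bounds, since $\tau$ is comparable to $\delta(x)$.

We choose $r_1\le1/L$ so small that the conical charts are defined, with bounded derivatives, on balls of radius $r_1$. We rescale so that $r=1$. This does not change the constants in $\|\nabla\phi\|_{L^2}\le C\|\e(\phi)\|_{L^2}$, in (K) or in Lemma \ref{l.meyers}. In both cases (a) and (b) we now have a chart on $B_1(x)$ with $\Theta$ and $\Theta^{-1}$ uniformly bounded in $C^2$. Let $Q_a=(-a,a)^3$, and fix a uniform $a>0$ such that $Q:=Q_{4a}$ has closure in $\Theta(B_{1/2}(x))$. Put
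\[
E=\int_{\Omega_1}|\nabla h|^2,\quad K=A\setminus Z,\quad \hat h=h\circ\Theta^{-1},\quad M=\nabla\Theta\circ\Theta^{-1},\quad J=|\det M|^{-1}.
\]
Let $\zeta\in C_c^\infty(Q_{3a};[0,1])$ be equal to $1$ on $Q_{2a}$.

{\bf II.} {\it Case (a).} In the chart, the Euler-Lagrange equation reads $\int_K\mathbf a(y,\nabla\hat h):\nabla\phi\,dy=0$, with $\mathbf a(y,P)=J\,\s(\sym(PM),m)M^T$. By \eqref{sig},
\begin{gather*}
(\mathbf a(y,P)-\mathbf a(y,P')):(P-P')\ge c_0|\sym((P-P')M(y))|^2,\\
|\mathbf a(y,P)-\mathbf a(y',P')|\le C|P-P'|+C|y-y'||P| .
\end{gather*}
For small $\tau>0$ let $z=\hat h(\cdot+\tau e_3)-\hat h$, so that $\|z\|_{L^2(K\cap Q_{3a})}\le C\tau\sqrt E$. The sets $K$ and $Z$ are invariant under vertical translations. Hence $\zeta^2z$ and $(\zeta^2z)(\cdot-\tau e_3)$ are admissible test functions. Subtracting the two resulting identities gives
\[
\|\zeta\sym(\nabla z\,M)\|_{L^2(K)}^2\le C\tau\sqrt E\,\big(\|\zeta\nabla z\|_{L^2(K)}+\tau\sqrt E\big).
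\]
Korn's inequality for $(\zeta z)\circ\Theta\in\Phi$ gives $\|\zeta\nabla z\|_{L^2(K)}\le C\|\zeta\sym(\nabla z\,M)\|_{L^2(K)}+C\tau\sqrt E$. Therefore $\|\zeta\nabla z\|_{L^2(K)}\le C\tau\sqrt E$. In other words, the field $P=1_K\nabla\hat h$ satisfies $\|\partial_3P\|_{L^2(Q_a)}\le C\sqrt E$.

On a.e.\ vertical segment we have $\sup_{|y_3|<a}|P|^2\le C\int_{-a}^a|P|\,(|P|+|\partial_3P|)\,dy_3$. For $\rho<a$ let $\Pi_\rho=(-\rho,\rho)^2\times(-a,a)$. Then, by H\"older's inequality and Lemma \ref{l.meyers},
\[
\int_{Q_\rho}|P|^2\le C\rho\sqrt E\,\|P\|_{L^2(\Pi_\rho)}\le C\rho\sqrt E\,\rho^{1-\frac2p}\|P\|_{L^p(Q_a)}\le C\rho^{2-\frac2p}E .
\]
This is \eqref{decay}.

{\bf III.} {\it Case (b): a one-sided translation.} Extend $\hat h$ by zero on $A\cap Z\cap Q$. For small $\tau>0$, the map $T(y)=y+\tau\zeta(y)e_3$ is a diffeomorphism of $\R^3$ with $T(Q)=Q$. By \eqref{mono}, $T(A)\subset A$ and $T(Z)\subset Z$.

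We claim that $\hat h\in H^1(A\cap Q)$ and that $\hat h\circ T$ is an admissible competitor. If $h$ vanishes near $D$, the support of $\hat h$ in $\bar Q$ is a compact set disjoint from $Z$. Then $\hat h\in H^1(A\cap Q)$, and $\hat h\circ T\in H^1(A\cap Q)$ vanishes near $Z$. So $\hat h\circ T-\hat h$ is the image of a field in $\Phi_1(x)$. The general case follows by density.

Let $\hat\e=\sym(\nabla\hat h\,M)$ in $A\cap Q$ and $\hat\e=0$ in $Q\setminus A$. In $A\cap Q$ the strain of the competitor is $\hat\e_\tau=\sym(\nabla(\hat h\circ T)M)$, and $|\hat\e_\tau-\hat\e\circ T|\le C\tau|\nabla\hat h|\circ T$. Both $\hat\e$ and $\hat\e_\tau$ vanish a.e.\ on $Z$. By minimality, strong convexity and a change of variables,
\begin{align*}
c_0\int_{A\cap Q}|\hat\e_\tau-\hat\e|^2&\le\int_{A\cap Q}J\,\big(W(\hat\e_\tau,m)-W(\hat\e,m)\big)\\
&\le-\int_{(A\setminus T(A))\cap Q}J\,W(\hat\e,m)+C\tau E .
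\end{align*}
Hence
\[
\int_{A\cap Q}|\hat\e\circ T-\hat\e|^2+\int_{(A\setminus T(A))\cap Q}|\hat\e|^2\le C\tau E .
\]
If $y\in Q\setminus A$, then $\hat\e(y)=0$ and $T(y)\notin T(A)$. So the second integral controls $\int_{Q\setminus A}|\hat\e\circ T-\hat\e|^2$, and we conclude that
\begin{equation}\label{nik}
\int_{Q_{2a}}|\hat\e(y+\tau e_3)-\hat\e(y)|^2\,dy\le C\tau E .
\end{equation}

{\bf IV.} {\it Case (b): conclusion.} Let $n(\tau)$ be the $L^2$-norm of $\hat\e$ on the slab $Q_a\cap\{|y_3|<\tau\}$. By \eqref{nik}, the norm of $\hat\e$ on each of the slabs $Q_a\cap\{0<\pm y_3<2\tau\}$ is at least $n(\tau)-C\sqrt{\tau E}$. Therefore
\[
\frac{n(\tau)}{\sqrt\tau}\le\frac{n(2\tau)}{\sqrt{2\tau}}+C\sqrt E .
\]
Iterating, we get $n(\tau)^2\le C\tau(1+|\log\tau|)^2E$. So $\int_{\Omega_\rho}|\e(h)|^2\le C_\beta\rho^\beta E$ for all $\rho\le1$ and $\beta<1$.

It remains to pass from the strain to the gradient. By (K), for $\rho\le1/\lambda$ there are matrices $R_\rho$ with $\|\nabla h-R_\rho\|_{L^2(\Omega_\rho)}\le C_\beta\rho^{\beta/2}\sqrt E$. Then $|R_{1/\lambda}|\le C_\beta\sqrt E$ and $|R_{\rho/2}-R_\rho|\le C_\beta\rho^{(\beta-3)/2}\sqrt E$. Summing a geometric series gives $|R_\rho|\le C_\beta\rho^{(\beta-3)/2}\sqrt E$ for $\rho=2^{-j}/\lambda$. This proves \eqref{decay} for these radii, and hence for all $\rho\le1$.
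\end{proof}

\end{document}
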